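\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Molecular Single-Electron Transistor at the Thermal Limit of Charge Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The best charge sensitivity of a molecular single-electron transistor at
temperature $T$ is found theoretically. For wide-band normal electrodes with
$M$ channels in total, the limit is
$\delta Q=C_\Sigma(2hk_BT\Delta f/Me^2)^{1/2}$, for any interactions, tunnel
coupling, bias and feedback. A model molecule that stores the signal in a spin
while the current is blocked approaches this limit with arbitrarily weak
contacts. It outperforms every stationary noninteracting conductor by a factor
approaching $\sqrt2$, and every sequential-tunneling transistor with the same
contacts by a factor that diverges as the contacts are weakened.
\end{abstract}

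\maketitle

Single-electron transistors \cite{AL} are excellent electrometers, but to work
at 300 K they need an island of molecular size. Soldatov {\it et al.}\
\cite{Soldatov} made such a device from a carborane cluster under the tip of a
scanning tunneling microscope and estimated its charge sensitivity as
$10^{-3}\,e/{\rm Hz}^{1/2}$. Gated single molecules have since been studied in
many geometries \cite{Park}, and quantum interference has brought their
switching to the thermionic limit \cite{Chen}. Nanowire transistors have
reached a sensitivity better than $10^{-4}\,e/{\rm Hz}^{1/2}$ at about 200 K
\cite{Salfi}.

How far this figure can be improved has been answered within particular
approximations. The ``orthodox'' theory gives
$\delta Q\simeq2.7\,C_\Sigma(RT\Delta f)^{1/2}$ \cite{Korotkov}, where
$C_\Sigma$ is the island capacitance, $R$ the smaller junction resistance and
$\Delta f$ the bandwidth (we set $k_B=1$). The radio-frequency transistor is
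1.4 times worse \cite{KP}. Both results fail when $R$ is reduced toward
$R_K=h/e^2$, and the optimum was left open in Ref.\ \cite{KP}. For
noninteracting electrons, a boxcar transmission was found numerically to be the
best \cite{Khandelwal}. For the same class, Blasi {\it et al.}\ \cite{Blasi}
recently bounded the noise from below by the response to the chemical
potentials. Interacting dots have been treated in linear response
\cite{Mihailescu}. These works leave open what an interacting molecule can do
in general, and whether good sensitivity requires strong contacts.

This letter answers both questions. A charge $\delta Q$ induced on the molecule
shifts the energy of each of its electrons by $u=-e\,\delta Q/C_\Sigma$. For an
output $X$ collected during a time $t_m=1/(2\Delta f)$, the precision rate $F$
and the sensitivity are
\begin{equation}
F=\frac{(\partial\langle X\rangle/\partial u)^2}{t_m\,{\rm Var}\,X},
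\qquad
\delta Q=\frac{C_\Sigma}{e}\left(\frac{2\Delta f}{F}\right)^{1/2}.
\label{def}
\end{equation}
We prove that a transistor whose electrodes have $M$ channels in total, spin
included, obeys
\begin{equation}
F\le F_0\equiv\frac{M}{hT},
\qquad
\delta Q\ge C_\Sigma\left(\frac{2R_KT\Delta f}{M}\right)^{1/2}.
\label{limit}
\end{equation}
For noninteracting electrons and a time-averaged current this follows from
Ref.\ \cite{Blasi}; here it is proved for arbitrary interactions. We then
construct a transistor that comes arbitrarily close to $F_0$ at any nonzero
tunnel coupling. The work is theoretical, and no measurement is reported.

The electrodes are described in the usual wide-band limit. Channel $\alpha$ is
a chiral field $\psi_\alpha(x)$ moving with velocity $v$ past a contact at
$x=0$. We close it into a ring with round-trip time $t_0>t_m$ and let
$t_0\to\infty$. Its levels are $E_k=k\Delta$, with $\Delta=h/t_0$ and $k$ any
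integer. Initially the channels are thermal, with arbitrary chemical
potentials, and uncorrelated with the rest of the system. The Hamiltonian is
\begin{equation}
H=H_{\rm el}+H_d(t)+u(t)N+
\sum_{\alpha=1}^{M}\left[\psi_\alpha^\dagger(0)A_\alpha(t)+{\rm h.c.}\right].
\label{H}
\end{equation}
Here $H_{\rm el}$ describes the free channels, $N$ is the number of electrons
on the molecule, and $A_\alpha$ lowers $N$ by one and contains no channel
operators. The term $H_d$ describes the molecule with its interactions,
vibrations and spins, its surroundings, and the external circuit. It is
arbitrary, except that it commutes with $N$ and involves the channels only
through their total electron numbers $N_\alpha$. This admits time-dependent
gate and bias voltages, ammeters, tank circuits and feedback. The output $X$ is
a reading of the circuit.

To prove Eq.\ (\ref{limit}), we transfer the signal to the initial state of the
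electrodes. In the interaction picture with respect to $H_{\rm el}$, the
tunneling term contains $\psi_\alpha^\dagger(-vt)$. Put
$\theta(t)=\hbar^{-1}\int_0^tu\,dt'$ for $t\le t_m$, and let $\theta$ return
linearly to zero at $t_0$. The transformation $e^{i\theta(t)N}$ removes the
term $uN$ and replaces $A_\alpha$ by $e^{-i\theta(t)}A_\alpha$. The same factor
is produced by the time-independent unitary operator $V$, acting on the
channels, for which
\begin{equation}
V^\dagger\psi_\alpha(-vt)V=e^{i\theta(t)}\psi_\alpha(-vt),\qquad 0\le t\le t_0 .
\end{equation}
Since $\theta$ has no net winding, $V$ commutes with every $N_\alpha$ and hence
with $H_d$. The evolution operators with and without the signal are therefore
related by
\begin{equation}
U_u=e^{-i\theta(t_m)N}\,V^\dagger U_0V .
\end{equation}
The first two factors commute with $X$. Thus the distribution $P_u$ of the
output is the one obtained with no signal from the initial state
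$V\varrho V^\dagger$ instead of $\varrho$.

Relative entropy does not increase under evolution and measurement
\cite{Lindblad}. Also, $V$ conserves the entropy and the electron number of
each thermal channel. Consequently
\begin{equation}
D(P_u\Vert P_0)\le D(V\varrho V^\dagger\Vert\varrho)=MW/T,
\end{equation}
where $W$ is the energy that $V$ adds to one channel. This is the Joule energy
of a voltage pulse \cite{Keeling}, and it can be found exactly. Let $c_l$ be
the Fourier coefficients of $e^{i\theta}$ on the ring. The occupations $f_k$
become $\sum_l|c_l|^2f_{k-l}$, so that
\begin{equation}
W=\sum_l|c_l|^2g(l),\qquad g(l)=\sum_kE_k(f_{k-l}-f_k).
\end{equation}
Shifting the index and using $\sum_k(f_{k-1}-f_k)=1$ gives
$g(l+1)-g(l)=g(1)+l\Delta$. Hence $g(l)=l[g(1)-\Delta/2]+l^2\Delta/2$.
By Parseval's identity, $\sum_ll|c_l|^2=0$ and
$\sum_ll^2|c_l|^2=(t_0/4\pi^2)\int_0^{t_0}\dot\theta^2dt$, so
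$W=(\hbar^2/2h)\int_0^{t_0}\dot\theta^2dt$. The return of $\theta$ to zero
contributes a term proportional to $1/(t_0-t_m)$, which vanishes in the limit.
For a signal of any size and shape we obtain
\begin{equation}
D(P_u\Vert P_0)\le\frac{M}{2hT}\int_0^{t_m}u^2(t)\,dt .
\label{entropy}
\end{equation}

The last step is the standard fluctuation-response argument \cite{DS}. In the
inequality
$D(P_u\Vert P_0)\ge\lambda\langle X\rangle_u-\ln\langle e^{\lambda X}\rangle_0$,
take a constant $u$ and $\lambda=au$. The terms of order $u^2$ give
$a\,\partial_u\langle X\rangle-a^2{\rm Var}X/2\le F_0t_m/2$. Maximizing over
$a$ yields Eq.\ (\ref{limit}). If the signal acts during only a part of the
measurement, $t_m$ on the right is replaced by the duration of that part.

We now describe the transistor that approaches the limit. The molecule has one
orbital $d_\alpha$ for each channel, with
$A_\alpha=(\hbar v\Gamma)^{1/2}d_\alpha$, so that $\Gamma$ is the level width.
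It also carries a spin $S$ coupled to its charge:
\begin{equation}
H_{\rm mol}=(\varepsilon+JS_z)N+\sum_{\alpha\beta}w_{\alpha\beta}\,
d_\alpha^\dagger d_\beta .
\label{mol}
\end{equation}
The gate sets $\varepsilon$, measured from the Fermi level, and the hopping $w$
connects the source side to the drain side. The smallest case is $M=2$: two
orbitals between fully spin-polarized electrodes, with an easy-axis exchange
coupling to a local moment. We assume that short pulses can perform any unitary
operation on the $2S+1$ spin states.

The device works in cycles of three steps.
(i) At zero bias the gate places the orbitals far above the Fermi level, and
the spin is prepared in the state $S_x=S$.
(ii) The spin precesses for a time $\tau$. A pulse then removes the known part
of its phase and turns $S_y$ into $S_z$.
(iii) The bias and gate make the molecule conduct for a time $\kappa\tau$. The
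transferred charge reveals the value $m$ of $S_z$, which is the output of the
cycle and also determines the next preparation pulse.
Between cycles there is a pause, long compared with $\hbar/\Gamma$ and
$\hbar/T$, which returns the electrons to equilibrium. The pauses and pulses
are short compared with $\hbar/J$, so their effect on the precession vanishes
as $J\to0$.

Several ingredients of this scheme are known. A spin was used as an ideal
galvanometer in Ref.\ \cite{LLL}, virtual tunneling is known to make spin
precession depend on the gate \cite{Martinek}, and step (ii) is Ramsey
spectroscopy with dephasing \cite{Huelga}. The idea that weak contacts need not
add noise comes from the charge relaxation resistance $h/2e^2$ per channel,
which does not depend on the barrier \cite{Buttiker}. What has to be shown is
that the complete cycle, including the readout, loses no information.

Consider the precession first, setting $\hbar=1$ up to Eq.\ (\ref{rate}). At
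zero bias the eigenorbitals of $w$, with energies
$\varepsilon_a=\varepsilon+w_a$, couple to orthogonal combinations of channels.
They are $M$ independent resonant levels with
\begin{equation}
G_a^R(E)=\frac{1}{E-\varepsilon_a+i\Gamma/2},\qquad
\rho_a(E)=\frac{\Gamma}{2\pi}|G_a^R(E)|^2 .
\end{equation}
Since $S_z$ is conserved, the element $(m,m')$ of the spin density matrix is
multiplied by $\prod_aL_a$, where
\begin{equation}
L_a=\left\langle e^{i(H_a+\phi'n_a)\tau}e^{-i(H_a+\phi n_a)\tau}\right\rangle,
\qquad \phi=Jm+u,\quad \phi'=Jm'+u .
\end{equation}
Here $H_a$ is the Hamiltonian of level $a$ with its channel, and $n_a$ is its
occupation. Wick's theorem gives
\begin{equation}
\ln L_a=-i(\phi-\phi')\langle n_a\rangle\tau
-\sum_{k\ge2}\frac1k{\rm Tr}\,(\hat G\hat\phi)^k ,
\label{loops}
\end{equation}
where $\hat\phi={\rm diag}(\phi,-\phi')$ and $\hat G$ is the Keldysh matrix
Green function on the interval $[0,\tau]$.

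The terms with $k\ge3$ can be bounded. The Fourier components of $\hat G$ are
$G^<=2\pi i\rho_af$, $G^>=-2\pi i\rho_a(1-f)$, $G^R+G^<$ and $G^<-G^A$, where
$f$ is the Fermi function. Since $2\pi\rho_a\le2|G^R|$, each is at most
$3|G^R|$ in modulus. Using $|G^R|\le2/\Gamma$ and
$\int|G^R|^2dE/2\pi=1/\Gamma$, we find that the operator norm of $\hat G$ is at
most $12/\Gamma$ and its squared Hilbert-Schmidt norm is at most
$36\tau/\Gamma$. For $|u|\le J$ the $k$th trace is therefore bounded by
$(36\tau/\Gamma)(12/\Gamma)^{k-2}[(S+1)J]^k$. At small $J$ the series
converges, and the terms with $k\ge3$ sum to $O(J^3\tau)$.

The term with $k=2$ equals $-(\phi-\phi')(\phi B-\phi'B^*)$, where
$B=\int_0^\tau(\tau-s)K(s)\,ds$ and
\begin{equation}
K(s)=\iint dE\,dE'\rho_a(E)\rho_a(E')f(E)[1-f(E')]\,e^{i(E-E')s}
\end{equation}
is the correlation function of $n_a$. At $T>0$ it decays exponentially, so
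$B=\tau(\Lambda_a-i\chi_a)/2+O(1)$. Here $\Lambda_a=\int_{-\infty}^\infty K\,ds$
is the noise of the occupation and, by the Kubo formula,
$\chi_a=-\partial\langle n_a\rangle/\partial\varepsilon$. Summing over the
orbitals, we have
\begin{equation}
\chi=\sum_a\overline{\rho_a},\qquad
\Lambda=2\pi T\sum_a\overline{\rho_a^2},
\label{chi}
\end{equation}
where the bar is the average over $E$ with the normalized weight
$-\partial f/\partial E$.

Now let $J\to0$ with $y=J^2\Lambda\tau$ fixed. All the remainders vanish,
uniformly for complex $u$ with $|u|\le J$, so the limit may be differentiated
with respect to $u/J$. What remains is
\begin{equation}
\sum_a\ln L_a=-i(\epsilon_m-\epsilon_{m'})\tau+i(m-m')\vartheta
-\frac y2(m-m')^2 ,
\end{equation}
with $\vartheta=J\chi\tau u$ and
$\epsilon_m=Jm\langle N\rangle-\chi J^2m^2/2$. The first term does not depend
on the signal and is removed by the pulse in step (ii). The other two describe
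a rotation about $z$ by a Gaussian random angle of variance $y$ and mean of
magnitude $|\vartheta|$.

After a rotation by an angle $\gamma$, the state $S_x=S$ has
$\langle S_y\rangle=S\sin\gamma$ and
$\langle S_y^2\rangle=S^2\sin^2\gamma+(S/2)\cos^2\gamma$. Averaging over
$\gamma$ gives, at $\vartheta=0$,
\begin{equation}
\left|\frac{\partial\langle S_y\rangle}{\partial\vartheta}\right|=Se^{-y/2},
\qquad
{\rm Var}\,S_y=S^2e^{-y}\left(\sinh y+\frac{\cosh y}{2S}\right).
\end{equation}
With an error-free and instantaneous readout, the precision rate is therefore
\begin{equation}
F_1=\eta_S(y)\,\frac{\chi^2}{\Lambda},\qquad
\eta_S(y)=\frac{y}{\sinh y+(\cosh y)/2S}.
\label{rate}
\end{equation}

The tunnel coupling drops out of this rate deep in the blockade. Restoring
$\hbar$, we have $\Lambda=hT\sum_a\overline{\rho_a^2}$ and
$y=J^2\Lambda\tau/\hbar^2$. As $\varepsilon\to\infty$, the function
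$\varepsilon^2\rho_a(E)$ tends to $\Gamma/2\pi$ at every $E$. The inequality
$\varepsilon^2\le2(\varepsilon_a-E)^2+2(E-w_a)^2$ shows that it never exceeds
$\Gamma/\pi+4(E-w_a)^2/\pi\Gamma$. The thermal weight decays exponentially, so
dominated convergence applies to both averages in Eq.\ (\ref{chi}):
\begin{equation}
\varepsilon^2\chi\to\frac{M\Gamma}{2\pi},\qquad
\varepsilon^4\Lambda\to\frac{MhT\,\Gamma^2}{4\pi^2},\qquad
\frac{\chi^2}{\Lambda}\to\frac{M}{hT}=F_0 .
\label{deep}
\end{equation}
Weak contacts reduce the squared response and the noise by the same factor.

It remains to account for the readout. In step (iii) $S_z$ is again conserved,
and the molecule is a noninteracting conductor whose levels are shifted by
$Jm$. Choose any fixed working point at which the current depends on the level
position, and let $F_r>0$ be its precision rate. For $J\to0$, the mean charges
transferred for neighboring values of $m$ differ by
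$(F_rJ^2\kappa\tau)^{1/2}$ standard deviations. By Chebyshev's inequality, the
probability of a wrong reading is at most
\begin{equation}
p=\frac{4}{F_rJ^2\kappa\tau}=\frac{4\Lambda}{\hbar^2F_r\kappa y},
\end{equation}
which tends to zero as $\varepsilon^{-4}$ at fixed $\kappa$.

A wrong reading also spoils the next preparation, so the pairs (true value,
reading) form a finite Markov chain. Suppose first that the signal acts only
during precession. The transition probabilities are then trigonometric
polynomials in $\vartheta$, whose coefficients differ by $O(p)$ from those of
independent error-free cycles. As $p\to0$, the response and the variance per
cycle tend to the values used in Eq.\ (\ref{rate}). The response to the signal
during readout adds linearly to this, and it is bounded by Eq.\
(\ref{entropy}). For the sum of many readings and small $\kappa$ we thus have
$F\ge(F_1^{1/2}-\kappa^{1/2}F_0^{1/2})^2/(1+\kappa)$ in the limit, with a
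matching upper bound of opposite sign. Taking $J\to0$, then
$\varepsilon\to\infty$, and then $\kappa\to0$, we find for every $\Gamma>0$
\begin{equation}
F\to\eta_S(y)\,F_0 .
\label{main}
\end{equation}
In particular, $\eta_{1/2}(1)=0.37$, $\eta_1(0.9)=0.516$,
$\eta_{5/2}(0.75)=0.69$ and $\eta_{10}(0.5)=0.87$. The choice $y=S^{-1/3}$
gives $\eta_S=1-O(S^{-2/3})$. The constant in Eq.\ (\ref{limit}) is therefore
the best possible, for any strength of the contacts.

Let us compare this result with the two established modes of operation. The
first is a stationary noninteracting conductor read by its dc current. Its
total transmission ${\cal T}(E-u)$ cannot exceed the number of channels in
either electrode, so ${\cal T}\le M/2$. For the electrodes $r=L,R$ define
$b_r=\int{\cal T}f_r(1-f_r)\,dE\le MT/2$. The Landauer formula gives the
response $|b_L-b_R|/hT$ of the particle current. The variance of the
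transferred number per unit time is at least its thermal part $(b_L+b_R)/h$
\cite{BB}. Hence
\begin{equation}
F\le\frac{(b_L-b_R)^2}{hT^2(b_L+b_R)}\le\frac{\max(b_L,b_R)}{hT^2}
\le\frac{F_0}{2}.
\label{landauer}
\end{equation}
This covers all resonances and interference features, including the boxcar of
Ref.\ \cite{Khandelwal}, at any bias and coupling. Equation (\ref{main})
exceeds it already for $S=1$. The gain in $\delta Q$ approaches $\sqrt2$ at
large $S$.

The second mode is sequential tunneling, described by a rate equation for an
arbitrary many-body spectrum. The rate of adding an electron is
$k=(\Gamma/\hbar)|\langle j|d_\alpha^\dagger|i\rangle|^2f$, and the rate of
removing one contains $d_\alpha$ and $1-f$ instead. Other transitions do not
depend on $u$. By the Cram\'er-Rao inequality, $F$ is at most the Fisher
information per unit time in the full record of jumps, which is the mean of
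$\sum(\partial_uk)^2/k$. Both $f(1-f)^2$ and $f^2(1-f)$ are at most $4/27$.
For each channel the squared matrix elements sum to
$\langle d_\alpha d_\alpha^\dagger+d_\alpha^\dagger d_\alpha\rangle=1$. Thus
\begin{equation}
F\le\frac{4M\Gamma}{27\hbar T^2}=\frac{8\pi\Gamma}{27T}\,F_0 .
\label{seq}
\end{equation}
This is the molecular counterpart of the ``orthodox'' law
$\delta Q\propto R^{1/2}$. With the same contacts, Eq.\ (\ref{main}) gives a
$\delta Q$ smaller by at least $(27\eta_ST/8\pi\Gamma)^{1/2}$. At 300 K and
large $S$, this factor is about 5 for $\Gamma=1$ meV and about 50 for
$\Gamma=10\ \mu$eV.

For a numerical scale, take $T=300$ K and $C_\Sigma=1.2\times10^{-18}$ F, the
junction capacitance inferred in Ref.\ \cite{Soldatov}. Equation (\ref{limit})
gives $5.5\times10^{-8}\,e/{\rm Hz}^{1/2}$ for $M=4$ and
$7.7\times10^{-8}\,e/{\rm Hz}^{1/2}$ for $M=2$. For $M=2$ and $S=5/2$, Eq.\
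(\ref{main}) gives $9.3\times10^{-8}\,e/{\rm Hz}^{1/2}$, while Eq.\
(\ref{landauer}) allows no better than $1.1\times10^{-7}\,e/{\rm Hz}^{1/2}$.
These are intrinsic figures, without amplifier or background-charge noise.

The price of weak contacts is a long cycle. By Eq.\ (\ref{deep}),
$\tau\simeq yh\varepsilon^4/(MT\Gamma^2J^2)$. For the last example with
$\varepsilon=1$ eV, $\Gamma=0.1$ eV and $J=5$ meV, this limiting formula gives
the estimate $\tau\approx0.24\ \mu$s, and weaker contacts need longer. Other
sources of spin dephasing, omitted from the model, must be slow on this scale.
Coherence times near 1 $\mu$s have been measured at room temperature for a
spin-1/2 complex in a dilute solid \cite{Bader}. We know of no comparable
result in a junction, and we do not propose a specific compound.

Equation (\ref{mol}) also omits the repulsion between different orbitals. For
an empty molecule it does not enter the scattering amplitude at the lowest
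order in $\Gamma$, so we expect Eq.\ (\ref{deep}) to survive, but we have not
proved this. The issue does not arise for a single spin-polarized orbital
shared by both electrodes, which never holds more than one extra electron. The
same calculation with one level then gives $F\to\eta_SF_0/2$, which still
exceeds Eq.\ (\ref{seq}) by an unbounded factor. The bound (\ref{limit}) itself
holds with any repulsion. It does not cover signals that deform the molecule or
its barriers, electrodes with a gap, or detectors that resolve the energy or
direction of electrons inside the electrodes.

In conclusion, the best precision rate of a molecular transistor with wide-band
normal electrodes is $M/hT$. Stationary noninteracting conductors reach at most
half of it, and sequential tunneling at most a fraction of order $\Gamma/T$. A
blockaded molecule that integrates the signal in a spin approaches the full
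value with arbitrarily weak contacts. Whether an interacting molecule can do so
with dc voltages alone remains open.

\end{document}
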